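\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\PG{\mathrm{PG}}
\def\SL{\mathrm{SL}}
\def\F{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\Fn{\mathbb{F}_{q^n}}
\def\PP{\mathbb{P}}
\def\Tr{\mathrm{Tr}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A gap in the weight distribution of linear sets\\ on a projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the weight distribution of an $\Fq$-linear set of rank $n$ in $\PG(1,q^n)$ through the number $R_2$ of points of rank two in the vertex from which the set is projected. Let $q\geq 23$. For every prime $n\geq 5$ we prove that either $R_2=0$, so that the linear set is scattered, or $R_2>\max\{1/10,\,1-5/\sqrt q\}\,q^{n-4}$. This is asymptotically sharp. For every odd $n\geq 5$ we prove that $2$-clubs do not exist. The condition on $q$ is independent of $n$; this comes from a point count based on the Hodge index theorem.
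\end{abstract}

{\bf Keywords:} linear set, weight distribution, club, rank-metric code, Hodge index theorem

\section{Introduction}

The weight distribution of a linear set of rank $n$ in $\PG(1,q^n)$ is the rank distribution of a two-dimensional $\Fn$-linear rank-metric code, and the scattered linear sets correspond to the MRD codes \cite{Sheekey,SV}. We refer to \cite{olga} for background. Which weight distributions occur is a basic question, and it is well understood only for $n\leq 5$.

Let $W_i$ be the number of points of weight $i$. Sheekey and Van de Voorde \cite[Section 5.2]{SV} showed that
\[
R_2=\sum_{i\geq 2}W_i\gauss{i}{2}
\]
is the number of points of rank two in the vertex from which the linear set is projected. They left open which values this number can take. The value $0$ characterises the scattered linear sets. The value $1$ characterises the {\it $2$-clubs}, where an {\it $i$-club} has one point of weight $i$ and all other points of weight one. For $q=2$, clubs are equivalent to translation KM-arcs \cite{KM}. For general $q$ they appear in the study of three-weight codes \cite{MSZ} and of covering radii \cite{MNV}. The constructions in \cite{KM,GW} all have $i\geq n/2$.

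De Boeck and Van de Voorde \cite{DV} treated $n=5$. It follows from their work that in this case $R_2=0$ or $R_2\geq q-2\sqrt q+1$, and that there are no $2$-clubs for any $q$. The scattered linear sets for $n=5$ were classified by Longobardi and Pepe \cite{LP}. For general $n$ there are results on linear sets defined by a polynomial whose degree is small compared with $n$; see \cite{BMZZ,BZ}.

In this paper we obtain results for unbounded $n$, with no assumption on the defining polynomial. Let $q\geq 23$. In Theorem \ref{thm:gap} we show that for every prime $n\geq 5$,
\[
R_2=0\quad\text{or}\quad R_2>c(q)\,q^{n-4},\qquad\text{where }\ c(q):=\max\Big\{\frac1{10},\,1-\frac{5}{\sqrt q}\Big\}.
\]
The least nonzero value of $R_2$ is therefore $(1+O(q^{-1/2}))q^{n-4}$, uniformly in $n$. This is also the average value of $R_2$, so a linear set which is not scattered is asymptotically no closer to being scattered than a random one. In particular there are no $i$-clubs with $2\leq i<n/2$. In Theorem \ref{thm:club} we show that $2$-clubs do not exist for any odd $n\geq 5$. We do not settle the problem for even $n$, or for $q<23$.

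We attach to a linear set a determinantal hypersurface in $(\PP^1)^n$, and show that it either has many rational points or splits into conjugate components. This strategy goes back to Menichetti's work on semifields \cite{Menichetti}. The Lang--Weil estimate, or its twisted form due to Hrushovski \cite{Hrushovski}, would need $q$ to be large in terms of $n$. Instead we express the number of points as the intersection number of two sections of a fibration in curves of arithmetic genus one (Section \ref{sec:count}). We then apply the Hodge index theorem, as in the proof of Weil's bound by Mattuck, Tate and Grothendieck \cite{MT,Grothendieck}.

\section{Preliminaries}

Throughout, $k$ is an algebraic closure of $\Fq$, and $\theta_m=(q^m-1)/(q-1)$.

\subsection{Linear sets}

Let $U$ be an $n$-dimensional $\Fq$-subspace of $\Fn^2$. It defines the {\it linear set}
\[
L(U)=\{\la u\ra_{q^n}: u\in U,\ u\neq 0\}\subseteq\PG(1,q^n)
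\]
of rank $n$. The {\it weight} of a point $\la u\ra_{q^n}$ is $\dim_{\Fq}(U\cap\la u\ra_{q^n})$, and $L(U)$ is {\it scattered} if no point has weight greater than one. With $W_i$ and $R_2$ as in the introduction, $R_2$ is the number of two-dimensional $\Fq$-subspaces of $U$ which define a single point.

If $\la(0,1)\ra_{q^n}\notin L(U)$, then $U=\{(v,f(v)):v\in\Fn\}$ for an $\Fq$-linear map $f$, and $\la(1,t)\ra_{q^n}$ has weight $\dim\ker(f-t)$. Here and below we identify a field element with multiplication by that element. We write $\hat f$ for the adjoint of $f$ with respect to the form $\Tr(vw)$. The maps $f-t$ and $\hat f-t$ have the same rank.

\subsection{Cyclic forms}

By a {\it form} we mean a multihomogeneous polynomial over $k$ on $(\PP^1)^n$. We write forms in affine coordinates $X_0,\ldots,X_{n-1}$, with indices modulo $n$, but all degrees and factorisations are understood in the homogeneous sense. For a form $F$, let $F^\sigma$ be obtained by raising the coefficients to the $q$-th power and replacing each $X_i$ by $X_{i+1}$. For $t\in\PG(1,q^n)$ put $\underline t=(t,t^q,\ldots,t^{q^{n-1}})$. Then $F^\sigma(\underline t)=F(\underline t)^q$.

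\begin{definition}
A form $F$ is {\it cyclic} if $F^\sigma$ is a scalar multiple of $F$. A {\it zero} of $F$ is a point $t\in\PG(1,q^n)$ with $F(\underline t)=0$.
\end{definition}

For a form $G$ put $G^\flat(s)=G(s,s^q,s^{q^2},\ldots)$. If $G$ has degree $d_i$ in $X_i$, this is a binary form of degree $\sum d_iq^i$. Uniqueness of base $q$ expansions gives the following.

\begin{lemma}\label{lem:kron}
If $G\neq0$ has degree less than $q$ in each variable, then $G^\flat\neq 0$.
\end{lemma}

\subsection{Two sections of a fibred surface}

We use standard facts on surfaces, valid in every characteristic: the existence of minimal resolutions, the negative definiteness of the intersection form on exceptional curves, adjunction, and the Hodge index theorem. See \cite{Badescu} and \cite[Chapter V]{Hartshorne}.

\begin{lemma}\label{lem:hodge}
Let $\Gamma$ be a smooth irreducible projective curve over $k$, and $\mathcal L$ a line bundle of degree $\chi$ on $\Gamma$. Let $S_0\subset\Gamma\times\PP^1\times\PP^1$ be an integral surface defined by a section of $\mathcal L\boxtimes\mathcal O(2,2)$. Let $S$ be the minimal resolution of the normalisation of $S_0$, and let $X,Y:S\to\PP^1$ be the two projections. Suppose $x,x'$ are sections of $S\to\Gamma$, neither of which maps into the singular locus of $S_0$. Then
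\[
\big|\,4\,x\cdot x'-2\deg(X\circ x)-2\deg(Y\circ x')+\chi\,\big|\leq 4\sqrt{\big(\chi+\deg(Y\circ x)\big)\big(\chi+\deg(X\circ x')\big)}.
\]
\end{lemma}

\begin{proof}
Let $g$ be the genus of $\Gamma$ and $\pi:S\to S_0$ the natural map. By adjunction, $K_{S_0}$ is the pullback of a divisor of degree $2g-2+\chi$ on $\Gamma$. Write $K_S=\pi^*K_{S_0}-Z_1-Z_2$, where $Z_1\geq0$ is the strict transform of the conductor divisor and $Z_2$ is exceptional for the resolution. For every exceptional curve $C$ we have $K_S\cdot C\geq 0$ by minimality, and hence $Z_2\cdot C\leq 0$. By negative definiteness, $Z_2\geq 0$. Since $x$ is not a component of $Z_1+Z_2$, we get $K_S\cdot x\leq 2g-2+\chi$. Adjunction on $S$ now gives $x^2\geq-\chi$, and likewise $x'^2\geq-\chi$.

Let $h_X,h_Y$ be the pullbacks of the class of a point under $X,Y$. Then $h_X^2=h_Y^2=0$ and $h_X\cdot h_Y=\chi$, and both classes have degree two on a fibre of $S\to\Gamma$. So
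\[
D=2x-h_Y\quad\text{and}\quad D'=2x'-h_X
\]
are orthogonal to a fibre. By the Hodge index theorem, the intersection form is negative semidefinite on such divisors, and therefore $(D\cdot D')^2\leq (-D^2)(-D'^2)$. The left hand side in the statement is $|D\cdot D'|$. Finally, $-D^2\leq 4\chi+4\deg(Y\circ x)$ and $-D'^2\leq 4\chi+4\deg(X\circ x')$.
\end{proof}

\section{Counting the zeros of a cyclic form}\label{sec:count}

The aim of this section is to prove the following.

\begin{theorem}\label{thm:count}
Let $n\geq 3$ and $q\geq 23$. Let $F$ be a cyclic form of degree two in each of the $n$ variables which is irreducible over $k$. Then $F$ has more than $c(q)\,\theta_n$ zeros.
\end{theorem}

Write $F=A_2X_{n-1}^2+A_1X_{n-1}+A_0$. The $A_j$ are forms of degree two in each of $X_0,\ldots,X_{n-2}$, with no common factor. The discriminant $A_1^2-4A_0A_2$ is nonzero. For $q$ odd this follows from irreducibility. For $q$ even, $A_1=0$ would mean that $X_{n-1}$, and hence every variable, occurs only to even powers, making $F$ a square.

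\subsection{A family of curves}

Consider the form of bidegree $(2,2)$
\[
E_s(X,Y)=F(Y,s^q,s^{q^2},\ldots,s^{q^{n-2}},X).
\]
Its coefficients are binary forms in $s$ of degree $e:=2\theta_{n-1}-2$.

\begin{lemma}\label{lem:irr}
The form $E_s$ is irreducible over the algebraic closure of $k(s)$.
\end{lemma}

\begin{proof}
We first prove the same for $E=F(Y,X_1,\ldots,X_{n-2},X)$ over $R=k(X_1,\ldots,X_{n-2})$. Let $\Phi$ be the function field of the hypersurface $F=0$. It is a separable quadratic extension of $\Phi_j=k(X_i:i\neq j)$ for every $j$. By Gauss's lemma $E$ is irreducible over $R$, and its function field $\Phi$ is separable over $R$. So it suffices to show that the algebraic closure $M$ of $R$ in $\Phi$ is $R$ itself.

Suppose not. Then $[M:R]=2$ and $\Phi=M(X_0)=M(X_{n-1})$. Let $\mathcal B_j$ be the set of irreducible forms in the variables $X_i$, $i\neq j$, whose divisors ramify in $\Phi/\Phi_j$. Both $\mathcal B_{n-1}$ and $\mathcal B_0$ consist of the forms whose divisors ramify in $M/R$. On the other hand $\mathcal B_0=\mathcal B_{n-1}^{\,\sigma}$, because $F$ is cyclic. The set of variables occurring in $\mathcal B_0$ is thus invariant under $X_i\mapsto X_{i+1}$. It does not contain $X_0$, so it is empty. By purity of the branch locus, $\Phi/\Phi_0$ defines a connected \'etale double cover of $(\PP^1)^{n-1}$. This is impossible, as $(\PP^1)^{n-1}$ is simply connected \cite[Expos\'es X, XI]{SGA}.

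We now specialise. In the space $\PP^8$ of forms of bidegree $(2,2)$, the reducible ones are the union of the images of three multiplication maps, two from $\PP^1\times\PP^5$ and one from $\PP^3\times\PP^3$. These maps are finite projections of Segre varieties of degrees $6$, $6$ and $20$, and the last has degree at least two onto its image. So each image has degree at most $10$, and is therefore the common zero set of polynomials of degree at most $10$ \cite[Proposition 3]{Heintz}. For each image, one of these polynomials does not vanish at $E$. Its value at $E$ is a nonzero form in $X_1,\ldots,X_{n-2}$ of degree at most $20<q$ in each variable. By Lemma \ref{lem:kron} it does not vanish at $E_s$.
\end{proof}

\begin{lemma}\label{lem:content}
The greatest common divisor of $A_0^\flat,A_1^\flat,A_2^\flat$ has degree at most $8\theta_{n-2}$.
\end{lemma}

\begin{proof}
Choose two coprime $k$-linear combinations $B,B'$ of the $A_j$. Their resultant $\rho$ with respect to $X_{n-2}$ is a nonzero form of degree $8$ in each of $X_0,\ldots,X_{n-3}$. The product of $\rho$ with the cube of either homogeneous coordinate of $X_{n-2}$ lies in the ideal $(B,B')$. So every common divisor of $B^\flat$ and $B'^\flat$ divides $\rho^\flat$. This form has degree $8\theta_{n-2}$, and is nonzero by Lemma \ref{lem:kron}.
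\end{proof}

\subsection{Zeros as intersections of two sections}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Divide $A_2^\flat(s)u^2+A_1^\flat(s)u+A_0^\flat(s)$ by the greatest common divisor of its coefficients. The quotient defines a curve $C\subset\PP^1\times\PP^1$, of degree two in $u$ and degree $d$ in $s$. By Lemma \ref{lem:content},
\[
2\theta_{n-1}-8\theta_{n-2}\leq d\leq 2\theta_{n-1}.
\]
Its discriminant with respect to $u$ has degree $2d$, and is nonzero by Lemma \ref{lem:kron}. In particular $C$ is reduced. Let $\Gamma$ be the normalisation of a component of $C$, and let $\nu_\Gamma$ and $d_\Gamma$ be the degrees of $s$ and $u$ on $\Gamma$. Summing over the one or two components, we have $\sum\nu_\Gamma=2$ and $\sum d_\Gamma=d$.

Divide $E_s$ by the greatest common divisor of its coefficients, which then have degree $e'\leq e$, and pull it back to $\Gamma$. By Lemma \ref{lem:irr} this defines an integral surface $S_0$ as in Lemma \ref{lem:hodge}, with $\chi=\nu_\Gamma e'$.

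On $\Gamma$ we have $F(s,s^q,\ldots,s^{q^{n-2}},u)=0$. Raising this to the $q$-th power and using that $F$ is cyclic, we get $F(u^q,s^q,\ldots,s^{q^{n-1}})=0$. So $S_0$ has the two sections
\[
x:\ (X,Y)=(u,s),\qquad x':\ (X,Y)=(s^{q^{n-1}},u^q).
\]
They are distinct, as $s$ is not a $q$-th power on $\Gamma$. Since the discriminant is nonzero, $\partial E_s/\partial X$ does not vanish identically on $x$. Applying $\sigma$, we see that $\partial E_s/\partial Y$ does not vanish identically on $x'$. Hence Lemma \ref{lem:hodge} applies to the lifts of $x$ and $x'$ to $S$. Together with $e'\leq e$, it gives
\[
x\cdot x'\geq \frac{(q+1)d_\Gamma}{2}-\frac{\nu_\Gamma e}{4}-\nu_\Gamma\sqrt{(e+1)(e+q^{n-1})}.
\]
Let $I$ be the sum of the numbers $x\cdot x'$ over the components of $C$. Then
\[
I\geq\theta_n-4(q+1)\theta_{n-2}-2\sqrt{(e+1)(e+q^{n-1})}.
\]
We have $\theta_{n-2}<\theta_n/q^2$, $e+1<2\theta_n/q$ and $e+q^{n-1}<(q+1)\theta_n/q$. Therefore
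\begin{equation}\label{eq:I}
I>(1-\eta(q))\,\theta_n,\qquad\text{where }\ \eta(q)=\frac{\sqrt{8(q+1)}}{q}+\frac{4(q+1)}{q^2}.
\end{equation}

It remains to compare $I$ with the number $N$ of zeros of $F$. Suppose $x$ and $x'$ meet above $P\in\Gamma$, and put $t=s(P)$. Then $u(P)=t^{q^{n-1}}$ and $t=u(P)^q$. So $t\in\PG(1,q^n)$, and $t$ is a zero of $F$. The intersection multiplicity at this point is at most the order of contact at $P$ of the maps $Y\circ x=s$ and $Y\circ x'=u^q$. The second map is constant to order $q>2$ at $P$, so this order of contact is the ramification index of $s$ at $P$.

It follows that each zero $t$ contributes at most $2$ to $I$. If $t$ is not a root of the discriminant, then the two points above $t$ are unramified and have different values of $u$, so $t$ contributes at most $1$. Thus
\[
N\geq I/2\qquad\text{and}\qquad N\geq I-2d>I-4\theta_n/q.
\]
Both $\eta(q)$ and $\sqrt q\,(\eta(q)+4/q)$ are decreasing in $q$. At $q=23$ they are less than $0.79$ and $4.6$ respectively. The theorem now follows from \eqref{eq:I}.
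\end{proof}

\section{The weight distribution in prime degree}

\subsection{The ratio form of a linear set}

Let $U$ be an $n$-dimensional $\Fq$-subspace of $\Fn^2$. Let $P_0$ be a $2\times n$ matrix whose columns are a basis of $U$, and let $P_i$ be obtained by raising its entries to the power $q^i$.

\begin{definition}
The {\it ratio form} of $U$ is
\[
\Delta=\det\begin{pmatrix}X_0P_0&-P_0\\ \vdots&\vdots\\ X_{n-1}P_{n-1}&-P_{n-1}\end{pmatrix}.
\]
\end{definition}

This form is either identically zero or has degree two in each variable. It is cyclic, since $\sigma$ permutes the blocks of rows. It is also invariant under the simultaneous action of $\SL(2,k)$ on the $n$ pairs of homogeneous coordinates, since this action amounts to a column operation of determinant one.

\begin{lemma}\label{lem:zeros}
The form $\Delta$ has at most $q+1+(q^3-q)R_2$ zeros. It has a zero outside $\PG(1,q)$ if and only if $R_2>0$.
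\end{lemma}

\begin{proof}
For $b\in\Fn$, the matrix defining $\Delta(\underline b)$ represents the map $U\times U\to\Fn^2$, $(u,u')\mapsto bu-u'$, after extension of scalars to $k$. So $b\in\Fn\setminus\Fq$ is a zero if and only if $u,bu\in U$ for some $u\neq 0$. In that case $u$ and $bu$ span one of the subspaces counted by $R_2$. Each such subspace has $q^3-q$ ordered bases up to scalars in $\Fq$, so it yields at least one and at most $q^3-q$ values of $b$.
\end{proof}

\begin{proposition}\label{prop:factor}
Suppose $n$ is odd and $\Delta\neq0$. Then there are a divisor $g$ of $n$ and an irreducible form $G$ such that, up to scalars, $G^{\sigma^g}=G$ and $\Delta=GG^\sigma\cdots G^{\sigma^{g-1}}$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] We have $n/g\geq 3$, and $G$ has degree two in $X_0,X_g,X_{2g},\ldots$ and involves no other variable.
\item[(b)] We have $g\geq 3$. For some $j\not\equiv0\pmod g$, the form $G$ has degree one in the $X_i$ with $i\equiv0$ or $j\pmod g$, and involves no other variable.
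\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be an irreducible factor of $\Delta$, of degree $d_i$ in $X_i$. Let $m$ be the length of its orbit under $\sigma$, up to scalars, and put $g=\gcd(m,n)$. Then $d_i$ depends only on $i$ modulo $g$. Put $\delta=d_0+\cdots+d_{g-1}$. The product of the $m$ conjugates of $G$ divides $\Delta$ and has degree $m\delta/g$ in each variable. Hence $m\delta/g\leq 2$.

The group $\SL(2,k)$ is connected and has no nontrivial characters, so it fixes $G$. Invariance under the diagonal matrices shows that the total degree $n\delta/g$ of $G$ is even. As $n$ is odd, we conclude that $\delta=2$ and $m=g$. So the conjugates of $G$ multiply to $\Delta$. After replacing $G$ by a conjugate, either $d_0=2$, or $d_0=d_j=1$ for some $0<j<g$. In the first case $n/g\neq1$, because a binary quadratic form is reducible. In the second case $g\neq 1$. Since $n$ is odd, the result follows.
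\end{proof}

\subsection{The gap}

\begin{theorem}\label{thm:gap}
Let $n\geq5$ be prime and $q\geq23$, and let $L(U)$ be an $\Fq$-linear set of rank $n$ in $\PG(1,q^n)$. Then either $L(U)$ is scattered, or
\[
R_2=\sum_{i\geq2}W_i\gauss{i}{2}>c(q)\,q^{n-4}.
\]
\end{theorem}

\begin{proof}
Suppose first that $\Delta\neq0$ and we are in case (b) of Proposition \ref{prop:factor}. Then $g=n$, and $G$ is an $\SL(2,k)$-invariant bilinear form in $X_0$ and $X_j$. So $G$ is a multiple of $X_0-X_j$, and the zeros of $\Delta$ satisfy $t^{q^j}=t$. As $n$ is prime they lie in $\PG(1,q)$, and $L(U)$ is scattered by Lemma \ref{lem:zeros}.

Otherwise $\Delta=0$, or we are in case (a) with $g=1$ and $\Delta$ is irreducible. Either way $\Delta$ has more than $c(q)\theta_n$ zeros, in the second case by Theorem \ref{thm:count}. Since $c(q)q^{n-2}>q+1$, Lemma \ref{lem:zeros} gives
\[
(q^3-q)R_2>c(q)\theta_n-(q+1)>c(q)q^{n-1}.\qedhere
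\]
\end{proof}

\begin{remark}
The bound is asymptotically sharp. Fix a two-dimensional $\Fq$-subspace $A$ of $\Fn$, and choose $f$ uniformly among the $\Fq$-linear maps vanishing on $A$. The linear set defined by $f$ is not scattered. For any two-dimensional subspace $\la v,w\ra\neq A$, the equation $vf(w)=wf(v)$ holds with probability $q^{-n}$. So some such $f$ has
\[
0<R_2\leq 1+\gauss n2q^{-n}=(1+O(q^{-1}))\,q^{n-4},
\]
with an absolute implied constant.
\end{remark}

Let $\Sigma\cong\PG(n-1,q)$ be a subgeometry of $\PG(n-1,q^n)$, and let $\Sigma_2$ be the set of points on extended lines of $\Sigma$. If $\Pi$ is a subspace of codimension two disjoint from $\Sigma$, then projecting $\Sigma$ from $\Pi$ gives a linear set of rank $n$ on a line, with $R_2=|\Pi\cap\Sigma_2|$ \cite[Section 5.2]{SV}. We obtain the following.

\begin{corollary}
Let $n\geq 5$ be prime and $q\geq23$. A subspace of codimension two in $\PG(n-1,q^n)$ which is disjoint from $\Sigma$ is either disjoint from $\Sigma_2$, or meets it in more than $c(q)q^{n-4}$ points.
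\end{corollary}

\begin{corollary}
Let $n\geq 5$ be prime and $q\geq23$, and let $L$ be a linear set of rank $n$ in $\PG(1,q^n)$ which is not scattered.
\begin{enumerate}
\item[(i)] If no point has weight greater than two, then $W_2>c(q)q^{n-4}$.
\item[(ii)] $L$ is not an $i$-club with $2\leq i<n/2$.
\item[(iii)] $|L|<\theta_n-q^{(n-1)/2}/11$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate. An $i$-club as in (ii) would have
\[
R_2=\gauss i2<2q^{2i-4}\leq2q^{n-5}<q^{n-4}/10.
\]
For (iii), put $m=(n-1)/2$. From $\sum W_i\theta_i=\theta_n$ we get $\theta_n-|L|=q\sum W_i\theta_{i-1}$. If some point has weight greater than $m$, this is at least $q^m$. Otherwise we use that $\theta_{i-1}=(q+1)\gauss i2/\theta_i>(q^2-1)q^{-m}\gauss i2$ for $2\leq i\leq m$. This gives $\theta_n-|L|>q(q^2-1)q^{-m}R_2>q^m/11$.
\end{proof}

\section{The non-existence of $2$-clubs in odd degree}

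For composite $n$ we must also deal with case (b) of Proposition \ref{prop:factor} when $g<n$. In that case at least three factors of $\Delta$ vanish at each zero. We will exclude this for a $2$-club by computing the first terms of the Taylor expansion of $\Delta$. Until Theorem \ref{thm:club}, $n\geq5$ is odd, $q$ is arbitrary, and $L(U)$ is a $2$-club of rank $n$ in $\PG(1,q^n)$.

\subsection{A normal form}

We may assume that $U=\{(v,f(v)):v\in\Fn\}$ and that the point of weight two is $\la(1,0)\ra_{q^n}$. So $\ker f$ and $\ker\hat f$ are two-dimensional, while $f-t$ and $\hat f-t$ have kernels of dimension at most one for $t\neq0$. Put
\[
M(b)=b\circ f-f\circ b.
\]
Let $b\in\Fn\setminus\Fq$. If $M(b)v=0$ with $v\neq0$, then $v$ and $bv$ both lie in $\ker(f-t)$ for $t=f(v)/v$, and so $t=0$. Hence
\begin{equation}\label{eq:ker}
\ker M(b)=\ker f\cap b^{-1}\ker f,
\end{equation}
and the same holds with $\hat f$ in place of $f$.

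Write $\ker f=\la y,ay\ra_q$. Then $M(a)$ is singular, and so is its adjoint $\hat f\circ a-a\circ\hat f$. By \eqref{eq:ker} for $\hat f$, it follows that $\ker\hat f=\la z,az\ra_q$ for some $z$. Replacing $f$ by $v\mapsto zf(yv)$ gives an equivalent linear set, so we may assume that
\[
\ker f=\ker\hat f=A:=\la1,a\ra.
\]
Put $m=[\Fq(a):\Fq]$. Then $m\geq 3$ is odd, so $1,a,a^2$ are independent. By \eqref{eq:ker}, both $M(a)$ and its adjoint have kernel $\la1\ra$.

We now extend scalars to $k$, identifying $v\in\Fn$ with $\underline v\in k^n$. The product becomes the coordinatewise product, and the trace form becomes $(v,w)=\sum v_jw_j$. We keep the notation $f,\hat f,A$ for the extended objects. Then $M(b)$ is defined for all $b\in k^n$. Eliminating $u'$ from the equation $bu-u'=0$ shows that $\det M(b)$ is a nonzero constant multiple of $\Delta(b)$.

The image of $f$ is $A^\perp$. We define two bilinear forms on $A^\perp$ by
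\[
\beta(fv,\tau')=(v,\tau'),\qquad \omega(\tau,\tau')=\beta(\tau,\tau')-\beta(\tau',\tau).
\]
For $b\in\Fn\setminus\Fq$ let $T_b=(A+bA)^\perp=\{\tau:\tau,b\tau\in A^\perp\}$, and define a bilinear form on $T_b$ by
\[
B_b(\tau,\tau')=\beta(b\tau,\tau')-\beta(\tau,b\tau').
\]
If $\tau=fv$ and $b\tau=fv'$, then $B_b(\tau,\tau')=(v'-bv,\tau')$. Note also that $B_b(\tau,\tau)=\omega(b\tau,\tau)$.

\begin{lemma}\label{lem:B}
For every $b\in\Fn\setminus\Fq$ the form $B_b$ is nondegenerate. Moreover, every subfield of $\Fn$ of degree at least five over $\Fq$ contains an element $b\notin\Fq$ such that $\omega(b\tau,\tau)$ does not vanish identically on $T_b$. In particular $\omega\neq0$.
\end{lemma}

\begin{proof}
Suppose $B_b(\tau,\cdot)=0$, with $\tau=fv$ and $b\tau=fv'$. Then $v'-bv\in A+bA$. After changing $v$ and $v'$ by elements of $A$, we have $v'=bv$, and so $M(b)v=0$. By \eqref{eq:ker}, $v\in A$ and $\tau=0$.

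Fewer than $q^3$ elements $b\in\Fn^*$ satisfy $A\cap bA\neq0$. So the given subfield contains $b\neq0$ with $A\cap bA=0$. Then $\dim T_b=n-4$ is odd, and the nondegenerate form $B_b$ cannot be alternating.
\end{proof}

\subsection{The ratio form near a zero}

Fix a complement of $\la1\ra$ in $k^n$, and a vector $\zeta$ with $(1,\zeta)=1$. The map $M(a)$ has kernel $\la1\ra$ and image $1^\perp$. So there are unique formal power series $v=v_1+v_2+\cdots$ and $h=h_1+h_2+\cdots$ in $\eps\in k^n$, with $v$ taking values in the complement and $h$ scalar, such that
\begin{equation}\label{eq:series}
M(a+\eps)(1+v)=h\zeta.
\end{equation}
Here $v_i$ and $h_i$ are homogeneous of degree $i$. By Cramer's rule, $\Delta(a+\eps)$ is $h$ times an invertible power series.

\begin{lemma}\label{lem:taylor}
The map $\eps\mapsto\tau:=fv_1$ is a linear surjection $k^n\to T_a$, and $(\eps,\tau')=B_a(\tau,\tau')$ for all $\tau'\in T_a$. We have $h_1=0$ and $h_2=\omega(a\tau,\tau)$.

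If $h_2=0$, then there is an alternating $n\times n$ matrix $\Omega$ such that
\begin{enumerate}
\item[(i)] $\omega(\tau_1,\tau_2)=(\tau_1,\Omega\tau_2)$ for all $\tau_1,\tau_2\in A^\perp$;
\item[(ii)] $\Omega_{jl}=0$ unless $j\equiv l\pmod m$, and $\Omega_{j+1,l+1}=\Omega_{jl}^q$;
\item[(iii)] $h_3=(\eps,\tau\cdot\Omega\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f1=fa=0$, equation \eqref{eq:series} reads
\[
M(a)v+\eps\cdot fv-f\eps-f(\eps v)=h\zeta.
\]
Pairing with $1$ and using $\hat f1=\hat fa=0$, we get $h=(\eps,fv)$. So $h_1=0$ and $h_2=(\eps,\tau)$. The terms of degree one and two give
\begin{equation}\label{eq:orders}
a\tau=f(av_1+\eps),\qquad M(a)v_2=f(\eps v_1)-\eps\tau+h_2\zeta.
\end{equation}
The first equation shows that $\tau\in T_a$ and that $(\eps,\tau')=B_a(\tau,\tau')$ on $T_a$. In particular $h_2=\omega(a\tau,\tau)$. Conversely, let $\tau=fw$ and $a\tau=fw'$. Then $\eps=w'-aw$ satisfies $M(a)w=f\eps$, and so it is mapped to $\tau$.

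Suppose now that $h_2=0$. Extend $\omega$ to an alternating form on $k^n$, with matrix $\Omega$, and consider the quadratic form
\[
Q_\Omega(w)=(aw,\Omega w)=\sum_{j<l}(a_j-a_l)\Omega_{jl}w_jw_l.
\]
It vanishes on $T_a=\la1,a,a^2\ra^\perp$. Hence it equals $(1,w)(r_0,w)+(a,w)(r_1,w)+(a^2,w)(r_2,w)$ for some $r_0,r_1,r_2\in k^n$. For any $r$, the alternating forms $a\wedge r$ and $1\wedge r$ vanish on $A^\perp\times A^\perp$. Adding them to $\Omega$ changes $Q_\Omega$ by
\[
(a^2,w)(r,w)-(a,w)(ar,w)\qquad\text{and}\qquad(a,w)(r,w)-(1,w)(ar,w)
\]
respectively. So we can arrange first that $r_2=0$, and then that $r_1=0$. As $Q_\Omega$ has no terms $w_j^2$, we then also have $r_0=0$. Thus $(a_j-a_l)\Omega_{jl}=0$, which is the first part of (ii). This condition and (i) are linear equations for $\Omega$ which are defined over $\Fq$ for the structure $\Fn\subset k^n$. So we may take $\Omega$ to come from an alternating $\Fq$-bilinear form on $\Fn$, which is the second part of (ii).

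For (iii), note that for all $w,w'\in k^n$,
\[
(\hat fw-fw,w')=\omega(fw,fw')=-(\Omega fw,fw').
\]
That is, $\hat f(w+\Omega fw)=fw$. Put $v^*=v_1+\Omega\tau$. We apply this identity to $w=v_1$ and to $w=av_1+\eps$. As $\Omega$ commutes with $a$, we find that $\hat fv^*=\tau$ and $\hat f(av^*+\eps)=a\tau$. Therefore $\hat f\eps=a\hat fv^*-\hat f(av^*)$. By \eqref{eq:orders},
\[
h_3=(\hat f\eps,v_2)=-(v^*,M(a)v_2)=(v^*,\eps\tau)-(\tau,\eps v_1)=(\eps,\tau\cdot\Omega\tau).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:three}
If $h_2=0$, then $h_3$ is nonzero and is not a product of three linear forms.
\end{proposition}

\begin{proof}
Let $\Omega$ be as in Lemma \ref{lem:taylor}. For $b\in\F_{q^m}\setminus\Fq$ and $\tau\in T_b$, property (ii) gives
\[
\omega(b\tau,\tau)=\sum_{j<l}(b_j-b_l)\Omega_{jl}\tau_j\tau_l=0.
\]
By Lemma \ref{lem:B} we must have $m=3$, and hence $n\geq9$.

Now $\la1,a,a^2\ra$ consists of the vectors which are constant on the residue classes modulo $3$. So $T_a=V_0\oplus V_1\oplus V_2$, where $V_c$ is the space of vectors supported on the class $c$ with coordinate sum zero. On $V_c$ multiplication by $a$ is a scalar, so $B_a(V_c,V_c)=0$. The quadratic map $\psi(\tau)=\tau\cdot\Omega\tau$ acts on the three classes separately. It maps $V_c$ into $V_c$, because $\Omega$ is alternating. By Lemma \ref{lem:taylor}, $h_3$ is the pullback of the cubic form $B_a(\tau,\psi(\tau))$ on $T_a$.

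Suppose that this cubic form equals $\ell_1\ell_2\ell_3$, where the $\ell_i$ are linear forms, possibly zero. It vanishes on $V_0$, so we may assume that $\ell_1$ vanishes on $V_0$. Evaluate it at $\tau+\rho$, with $\tau\in V_0$ and $\rho\in V_1\oplus V_2$, and compare the terms of degree two in $\tau$. We get
\[
B_a(\rho,\psi(\tau))=\ell_1(\rho)\,\ell_2(\tau)\ell_3(\tau).
\]
Since $B_a$ is nondegenerate and $B_a(V_0,V_0)=0$, a vector of $V_0$ is determined by its pairing with $V_1\oplus V_2$. Hence there is a fixed $y\in V_0$ such that
\[
\tau_j\,(\Omega\tau)_j=y_j\,\ell_2(\tau)\ell_3(\tau)\qquad\text{for all }\tau\in V_0\text{ and all }j\equiv0\pmod3.
\]
The $n/3\geq3$ coordinate functions $\tau_j$ are pairwise non-proportional on $V_0$, so they cannot all divide a nonzero quadratic form. Thus, for some $j\equiv 0\pmod 3$, the linear form $(\Omega\tau)_j$ vanishes on $V_0$, and therefore on $T_a$. By the second part of (ii), the same holds for every $j$. So $\Omega T_a=0$. As $T_a$ has codimension one in $A^\perp$ and $\omega$ is alternating, we conclude that $\omega=0$. This contradicts Lemma \ref{lem:B}.
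\end{proof}

\begin{theorem}\label{thm:club}
Let $n\geq5$ be odd and $q\geq23$. Then there is no $2$-club of rank $n$ in $\PG(1,q^n)$.
\end{theorem}

\begin{proof}
Suppose $L(U)$ is a $2$-club, in the normal form above. By Lemma \ref{lem:zeros}, $\Delta$ has at most $q^3+1$ zeros. In particular $\Delta\neq0$, and Proposition \ref{prop:factor} applies.

In case (a), $G$ is an irreducible cyclic form in $n/g\geq3$ variables for the extension $\Fn/\F_{q^g}$, and its zeros are zeros of $\Delta$. By Theorem \ref{thm:count}, with $q^g$ in place of $q$, there are more than $q^{n-g}/10\geq q^4/10>q^3+1$ of them. This is a contradiction.

In case (b), $\Delta$ is a product of $g\geq3$ conjugate factors. Since $a$ is a zero of $\Delta$, one of them vanishes at $\underline a$, and hence they all do. So $\Delta(a+\eps)$ has no terms of degree less than three, and its cubic part is either zero or a product of three linear forms. The same then holds for $h$, contradicting Proposition \ref{prop:three}.
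\end{proof}

\begin{remark}
For even $n$, the form $\Delta$ can be a product of two conjugate factors of degree one in every variable. The argument above does not exclude this for a $2$-club, and $2$-clubs do exist for $n=4$ (see \cite{DV}). For composite odd $n$, a lower bound on $R_2$ like that of Theorem \ref{thm:gap} would require an estimate for the number of zeros in case (b) of Proposition \ref{prop:factor}.
\end{remark}

\end{document}
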